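\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb{E}}
\newcommand\HH{\mathbb{H}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\sB{{\mathscr{B}}}
\newcommand\sC{{\mathscr{C}}}
\newcommand\sD{{\mathscr{D}}}
\newcommand\sG{{\mathscr{G}}}
\newcommand\sL{{\mathscr{L}}}
\newcommand\sX{{\mathscr{X}}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Convexity of the Heston Free Boundary]
{Convexity of the Free Boundary for the American Put in the Heston Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

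\begin{abstract}
We prove that, in the Heston stochastic volatility model without dividends, the continuation region of the American put is convex jointly in log-price, variance, and time to maturity, and that the exercise surface has positive Gauss curvature. The parameters are subject to an explicit condition, which allows the Feller condition to fail. For the perpetual put, a weaker condition suffices and the correlation is arbitrary. Some restriction is necessary at finite maturity: when the correlation is positive and large relative to the rate of mean reversion, we show that the boundary can fail to be convex in time. The convexity results follow from a property of the price itself. The logarithm of the value of the put together with one share has a Hessian with exactly one positive eigenvalue.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:Intro}
This article concerns the shape of the free boundary in the degenerate parabolic obstacle problem
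\begin{equation}
\label{eq:Parabolic}
\min\{u_t+Au,\,u-\psi\}=0\quad\hbox{on }\HH\times(0,\infty),\qquad u(\cdot,0)=\psi,
\end{equation}
and in its stationary counterpart,
\begin{equation}
\label{eq:Elliptic}
\min\{Au_\infty,\,u_\infty-\psi\}=0\quad\hbox{on }\HH.
\end{equation}
Here $\HH:=\RR\times(0,\infty)$, the obstacle $\psi(x):=(1-e^x)^+$ is the payoff of a put with strike normalized to one, and $A$ is the Heston operator \cite{Heston} with zero dividend yield,
\begin{equation}
\label{eq:A}
Av:=-\frac y2\left(v_{xx}+2\rho\sigma v_{xy}+\sigma^2v_{yy}\right)-(r-y/2)v_x-\kappa(\theta-y)v_y+rv.
\end{equation}
The variables $x,y,t$ are the log-price, the variance, and the time to maturity.

\begin{assump}[Coefficients of the operator]
\label{assump:Coefficients}
The constants $r,\kappa,\theta,\sigma$ are positive and $-1<\rho<1$. We write $\beta:=2\kappa\theta/\sigma^2$.
\end{assump}

The solutions that we study are the prices of the finite-maturity and perpetual American puts. Let $(X,Y)$ start at $(x,y)\in\bar\HH$ and solve
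\begin{equation}
\label{eq:SDE}
dX=(r-Y/2)\,ds+\sqrt Y\,dB^1,\qquad dY=\kappa(\theta-Y)\,ds+\sigma\sqrt Y\,dB^2,
\end{equation}
where the Brownian motions $B^1,B^2$ have correlation $\rho$. Then
\begin{equation}
\label{eq:Value}
u(x,y,t):=\sup_{\tau\le t}\EE\left[e^{-r\tau}\psi(X_\tau)\right],\qquad u_\infty(x,y):=\lim_{t\to\infty}u(x,y,t),
\end{equation}
the supremum being over stopping times. The \emph{free boundary}, or exercise boundary, is the graph of
\[
b(y,t):=\sup\{x:u(x,y,t)=1-e^x\},
\]
and the \emph{continuation region} is $\sC(u):=\{u>\psi\}=\{x>b(y,t),\ t>0\}$. We define $b_\infty(y)$ and $\sC(u_\infty)$ in the same way.

When the volatility is constant, the exercise boundary is a convex function of time, by a theorem of Chen, Chadam, Jiang, and Zheng \cite{CCJZ} and of Ekstr\"om \cite{Ekstrom}. For the Heston model, Daskalopoulos and Feehan \cite[\S 1.3.3]{DF} named the geometry and regularity of the free boundary among the goals of their program. Its smoothness at positive variance is now known \cite{JKO,KJO}. We determine the sign of its curvature.

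\subsection{Summary of main results}
\label{subsec:Summary}

\subsubsection{Convexity of the free boundary}
At finite maturity we impose the

\begin{hyp}[Condition on the parameters]
\label{hyp:Main}
The coefficients of $A$ obey
\begin{equation}
\label{eq:MainHyp}
\kappa>\rho\sigma\qquad\hbox{and}\qquad r+\frac{\sigma^2}{16(\kappa-\rho\sigma)}\le\kappa\beta.
\end{equation}
\end{hyp}

\begin{thm}[Joint convexity in variance and maturity]
\label{thm:Finite}
Assume Hypothesis \ref{hyp:Main}. Then $b$ is convex on $[0,\infty)^2$, so that $\sC(u)$ is a convex subset of $\RR^3$. Moreover,
\[
b_{yy}>0,\qquad b_{tt}>0,\qquad b_{yy}b_{tt}-b_{yt}^2>0\qquad\hbox{on }(0,\infty)^2.
\]
\end{thm}

\begin{thm}[Convexity for the perpetual put]
\label{thm:Perpetual}
Assume that $r\le\kappa\beta$. Then, for every $\rho\in(-1,1)$, the function $b_\infty$ is convex on $[0,\infty)$ and $b_\infty''>0$ on $(0,\infty)$.
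\end{thm}

The critical stock prices $e^b$ and $e^{b_\infty}$ are therefore convex too, with positive definite Hessians. Both theorems are boundary forms of the following property of the price.

\begin{thm}[Signature of the Hessian]
\label{thm:Signature}
Under Hypothesis \ref{hyp:Main}, the Hessian of $\log(u+e^x)$ with respect to $(x,y,t)$ has one positive and two negative eigenvalues at each point of $\sC(u)$ with $y>0$. If $r\le\kappa\beta$, the Hessian of $\log(u_\infty+e^x)$ has negative determinant at each point of $\sC(u_\infty)$ with $y>0$.
\end{thm}

\begin{rmk}[Examples of admissible parameters]
For the benchmark problem of Clarke and Parrott \cite{CP}, with $(\kappa,\theta,\sigma,\rho,r)=(5,\,0.16,\,0.9,\,0.1,\,0.1)$, the two sides of the second inequality in \eqref{eq:MainHyp} are approximately $0.11$ and $9.88$. For the parameters $(1.15,\,0.0348,\,0.39,\,-0.64,\,0.04)$ of Fang and Oosterlee \cite{FO}, which violate the Feller condition $\beta\ge1$, they are approximately $0.047$ and $0.605$. If $\beta\ge1$ and $\rho\le0$, then \eqref{eq:MainHyp} holds whenever $\kappa\ge r+\theta/8$.
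\end{rmk}

\subsubsection{Failure of convexity}
With constant volatility and no dividends, the boundary is convex for all parameter values. Under stochastic volatility this is false.

\begin{thm}[Non-convexity for large positive correlation]
\label{thm:Failure}
Fix $\kappa,\sigma,\rho$ with $\rho\sigma>2\kappa$. There is an $r_0>0$, and for each $r\in(0,r_0)$ a $\theta_0>0$, such that if $0<\theta<\theta_0$, then $t\mapsto b(y,t)$ fails to be convex for some $y>0$.
\end{thm}

\subsection{Survey of previous research}
\label{subsec:Survey}

\subsubsection{The Heston obstacle problem}
Daskalopoulos and Feehan \cite{DF,DF2} established well-posedness and weighted regularity estimates for the elliptic problem. Lamberton and Terenzi \cite{LT} proved, without the Feller condition, that the put price increases with the variance and that $b$ is finite. Nguyen and Chau \cite{NC} studied interior regularity and smooth fit. The closest results to ours are those of Jeon, Kim, and Oh. In \cite{JKO} they show that $b$ is smooth, with $b_y<0$ and $b_t<0$, and that its time slices meet $\{y=0\}$ tangentially. In \cite{KJO} they find the exact rate at which $b_\infty(y)$ approaches $b_\infty(0)$. We know of no earlier theorem asserting convexity of the Heston exercise boundary in either variable. Some pricing methods approximate $b$ by an affine function of $y$ \cite{TW}; under Hypothesis \ref{hyp:Main}, such a formula is not exact on any interval.

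\subsubsection{Convexity of free boundaries}
The proofs in \cite{CCJZ,Ekstrom} are specific to one space dimension. For options on several assets, convexity of fixed-time sections of \emph{exercise} regions is inherited from convexity of the price \cite{BD,Villeneuve}. Our statement concerns the complementary region and includes the time variable.

Our method belongs to the family of concavity maximum principles due to Korevaar \cite{Korevaar}, Kennington \cite{Kennington}, and Alvarez, Lasry, and Lions \cite{ALL}; see \cite{Kawohl} for applications of such principles to free boundaries. The idea of averaging optimal controls appears in Borell's work \cite{Borell}. Partial Legendre transforms were used to flatten free boundaries by Kinderlehrer and Nirenberg \cite{KN}. The passage from convexity to strict convexity is in the spirit of the constant rank theorem of Caffarelli and Friedman \cite{CF}.

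\subsection{Further research}
Our results leave two questions open. First, Theorems \ref{thm:Finite} and \ref{thm:Failure} do not cover all parameters, and we do not know whether the condition in Theorem \ref{thm:Perpetual} can be removed. Second, our proof uses the identity $Ae^x=0$ and does not apply when the asset pays dividends. In that case convexity can fail even for constant volatility \cite{CCC}.

\subsection{Mathematical highlights and guide to the article}
\label{subsec:Guide}
The function $W=\log(u+e^x)$ is convex in $x$ and vanishes exactly on $\{x\le b\}$. We consider its partial Legendre transform, $H(p,y,t)=\inf_x(W-px)$, for $0\le p\le1$. Since $b=-\lim_{p\downarrow0}H/p$, convexity of $b$ follows from concavity of $H$ in $(y,t)$. The function $H$ solves a Bellman equation without an obstacle, with a control $v\in\RR^2$ and a running cost
\[
F\,\frac{|v|^2}{y}-R\,|v|^2,
\]
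where $F$ and $R$ depend only on $(p,H_y,H_t)$. Thus the linear degeneracy of $A$ produces the jointly convex function $|v|^2/y$. A concavity maximum principle applies if $F\ge0$ and $R\le0$ at the point where concavity fails most. The first inequality always holds, and Hypothesis \ref{hyp:Main} gives the second.

In \S\ref{sec:Estimates} we prove two estimates for $u$, one of which gives $F\ge0$. In \S\ref{sec:Legendre} we derive the Bellman equation and study the sign of $R$. Concavity of $H$ is proved in \S\ref{sec:Concavity}. The proofs of Theorems \ref{thm:Finite}, \ref{thm:Perpetual}, and \ref{thm:Signature} are completed at the end of \S\ref{sec:Strict}. Theorem \ref{thm:Failure} is proved in \S\ref{sec:Failure}, using an explicit calculation in Appendix \ref{sec:Appendix}.

\subsection{Notation and conventions}
We set $a:=\kappa\theta$ and $\bar\rho:=\sqrt{1-\rho^2}$. In \S\S\ref{sec:Estimates}--\ref{sec:Strict} we treat \eqref{eq:Parabolic} and \eqref{eq:Elliptic} together. In the \emph{finite case}, $z=(y,t)$ ranges over $Z:=[0,\infty)^2$. In the \emph{perpetual case}, $z=y$ ranges over $Z:=[0,\infty)$, we drop the subscript $\infty$, and all $t$-derivatives are zero. The interior of $Z$ is $Z^\circ$. The \emph{parameter condition} means Hypothesis \ref{hyp:Main} in the finite case and $r\le\kappa\beta$ in the perpetual case; it is assumed only where stated.

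\section{Estimates for the value function}
\label{sec:Estimates}
We list the known results that we need in \S\ref{subsec:Known}. We then prove a H\"older estimate in \S\ref{subsec:Holder} and a monotonicity property in \S\ref{subsec:Monotone}.

\subsection{Known properties}
\label{subsec:Known}

\begin{prop}[Properties of the price and the boundary]
\label{prop:Known}
The following hold.
\begin{enumerate}
\item The function $u$ is continuous on $\RR\times Z$, obeys $\psi\le u\le1$, and is positive except when $t=0$. It is non-decreasing in each component of $z$, and convex and non-increasing as a function of $e^x$. The function $b$ is finite, and $u=1-e^x$ exactly when $x\le b(z)$.
\item In the finite case, $e^{-rs}u(X_s,Y_s,t-s)$ is a supermartingale, and the first exit time of $(X_s,Y_s,t-s)$ from $\sC(u)$ is optimal in \eqref{eq:Value}.
\item We have $u\in C^1(\RR\times Z^\circ)$ and $b\in C^\infty(Z^\circ)$. The restriction of $u$ to $\{x\ge b(z),\ z\in Z^\circ\}$ is $C^\infty$ and solves $u_t+Au=0$. In the finite case, $u_t>0$ in the interior of this set.
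\end{enumerate}
\end{prop}

For (1), see \cite[Propositions 4.1 and 4.5]{LT} and \cite[\S 2]{KJO}. Item (2) is part of the general theory of optimal stopping \cite{PS}. Item (3) is \cite[Theorem 1.1]{JKO} in the finite case. In the perpetual case it follows from \cite[Theorem 1.2 and \S 2]{KJO} and boundary Schauder estimates.

\subsection{H\"older continuity in the variance}
\label{subsec:Holder}
We need exponents close to one in order to allow small values of $\beta$.

\begin{lem}[H\"older estimate up to zero variance]
\label{lem:Holder}
For each $\gamma\in(0,1)$, the function $u$ is $\gamma$-H\"older continuous in $y\in[0,\infty)$, uniformly in its other arguments.
\end{lem}

\begin{proof}
Let $(X,Y)$ and $(X',Y')$ solve \eqref{eq:SDE} with the same Brownian motions, starting at $(x,y)$ and $(x,y+h)$ with $h>0$. The one-dimensional comparison theorem gives $Y'\ge Y$. Hence
\[
M:=Y'-Y+\kappa\int_0^\cdot(Y'-Y)\,ds=h+\sigma\int_0^\cdot(\sqrt{Y'}-\sqrt Y)\,dB^2
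\]
is a non-negative continuous local martingale. Therefore $\PP(\sup M\ge\lambda)\le h/\lambda$, and $\EE(\sup M)^\gamma\le h^\gamma/(1-\gamma)$, the supremum being over all times. The process $X'-X$ is the sum of a term bounded by $M/(2\kappa)$ and a local martingale with quadratic variation $\langle M\rangle/\sigma^2$. The two Burkholder--Davis--Gundy inequalities now give $\EE\sup|X'-X|^\gamma\le Ch^\gamma$. The conclusion follows from \eqref{eq:Value}, because $|\psi(x')-\psi(x)|\le\min\{1,|x'-x|\}\le|x'-x|^\gamma$.
\end{proof}

\subsection{Monotonicity along the drift at zero variance}
\label{subsec:Monotone}
Write $A=-yL-N$, where
\[
L:=\tfrac12(\partial_{xx}+2\rho\sigma\partial_{xy}+\sigma^2\partial_{yy})-\tfrac12\partial_x-\kappa\partial_y,\qquad N:=r\partial_x+a\partial_y-r.
\]
Both operators have constant coefficients.

\begin{prop}[Monotonicity along the drift]
\label{prop:Monotone}
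In the finite case, for $0\le s\le t$,
\begin{equation}
\label{eq:Monotone}
e^{-rs}u(x+rs,y+as,t-s)\le u(x,y,t).
\end{equation}
In both cases, $u_t-Nu\ge0$ on $\RR\times Z^\circ$.
\end{prop}

\begin{proof}
Let $\chi:=e^{Kt}(\sqrt{1+x^2}+y)$, with $K>0$ so large that $(\partial_t+A)\chi>0$ on $\RR\times Z$. Put $u^\pm:=u\pm\delta\chi$ and $\mathbf n:=(r,a,-1)$. If \eqref{eq:Monotone} fails, then for small $\delta>0$ the function
\[
e^{-rs}u^-(P+s\mathbf n)-u^+(P),\qquad P=(x,y,t)\in\RR\times Z,\quad 0\le s\le t,
\]
attains a positive maximum $m$ at some $(P_0,s)$. Clearly $s>0$. Let $P_1:=P_0+s\mathbf n$, and write $P_j=(x_j,y_j,t_j)$.

If $u(P_1)=\psi(x_1)$, then $e^{-rs}u(P_1)=(e^{-rs}-e^{x_0})^+\le u(P_0)$, contradicting $m>0$. Hence $P_1\in\sC(u)$, so $t_1>0$, while $y_1\ge as>0$. Thus $u$ is a smooth solution near $P_1$. Differentiating in $s$ gives $(\partial_t-N)u^-(P_1)=0$. Since $(\partial_t+A)u^-(P_1)<0$, we obtain $Lu^-(P_1)>0$.

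The function $\phi(P):=e^{-rs}u^-(P+s\mathbf n)-\delta\chi(P)-m$ is smooth near $P_0$ and touches $u$ from below there. By It\^o's formula and Proposition \ref{prop:Known}(2), we have $(\partial_t+A)\phi(P_0)\ge0$, whether or not $y_0=0$. On the other hand,
\[
(\partial_t+A)\phi(P_0)=-e^{-rs}y_0\,Lu^-(P_1)-\delta(\partial_t+A)\chi(P_0)-rm<0.
\]
This contradiction proves \eqref{eq:Monotone}. For the last assertion, differentiate \eqref{eq:Monotone} at $s=0$, first letting $t\to\infty$ in the perpetual case.
\end{proof}

\section{The partial Legendre transform}
\label{sec:Legendre}
In \S\ref{subsec:Transform} we define the transform and describe its boundary behavior. In \S\ref{subsec:Bellman} we derive its equation, and in \S\ref{subsec:Sign} we determine the sign of one of the coefficients.

\subsection{Definition and boundary behavior}
\label{subsec:Transform}

\begin{defn}[The transformed value function]
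For $x\in\RR$, $p\in[0,1]$, and $z\in Z$, set
\[
W(x,z):=\log\left(u(x,z)+e^x\right),\qquad H(p,z):=\inf_{x\in\RR}\left(W(x,z)-px\right).
\]
We also define
\begin{align*}
F(p,\eta,\omega)&:=\omega-a\eta+r(1-p),\\
R(p,\eta)&:=-\tfrac12p(1-p)-(\kappa-\rho\sigma p)\eta+\tfrac12\sigma^2\eta^2.
\end{align*}
\end{defn}

The polynomial $R$ is the right-hand side of Heston's Riccati equation. It is strictly convex because $|\rho|<1$. For every smooth function $V$,
\begin{equation}
\label{eq:Exp}
\begin{aligned}
e^{-V}(\partial_t+A)e^V&=F(V_x,V_y,V_t)-yR(V_x,V_y)\\
&\quad-\frac y2\left(V_{xx}+2\rho\sigma V_{xy}+\sigma^2V_{yy}\right).
\end{aligned}
\end{equation}
Since $Le^x=Ne^x=0$, this expression vanishes for $V=W$ on $\{x\ge b(z),\ z\in Z^\circ\}$, and Proposition \ref{prop:Monotone} gives
\begin{equation}
\label{eq:FW}
F(W_x,W_y,W_t)=e^{-W}(u_t-Nu)\ge0.
\end{equation}

\begin{lem}[Properties of the transform]
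\label{lem:Basic}
The function $H$ has the following properties.
\begin{enumerate}
\item It is continuous on $[0,1]\times Z$, non-decreasing in each component of $z$, and uniformly $\gamma$-H\"older continuous in $y$ for each $\gamma<1$. Moreover,
\begin{gather}
\label{eq:Entropy}
0\le H(p,z)\le-p\log p-(1-p)\log(1-p),\\
\label{eq:bLimit}
b(z)=-\lim_{p\downarrow0}H(p,z)/p.
\end{gather}
\item It is $C^\infty$ on $[0,1)\times Z^\circ$, with $H_{pp}<0$, $p(1-p)|H_{pp}|\le1$, and $H_p(0,z)=-b(z)$. The map $x\mapsto p=W_x(x,z)$ is a diffeomorphism of $[b(z),\infty)$ onto $[0,1)$, and at corresponding points
\begin{equation}
\label{eq:Dictionary}
\begin{gathered}
D_zW=D_zH,\qquad W_{xx}=-1/H_{pp},\qquad D_zW_x=W_{xx}\,D_zH_p,\\
D_z^2H=D_z^2W-W_{xx}^{-1}\,D_zW_x\otimes D_zW_x.
\end{gathered}
\end{equation}
\item In the finite case, $H(p,y,0)=0$. If $0<p<1$ and $y>0$, then
\[
\liminf_{t\downarrow0}H(p,y,t)/\sqrt t>0.
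\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The bounds $x^+\le W\le\log(1+e^x)$ give \eqref{eq:Entropy}. They also show that, for $p$ in a compact subset of $(0,1)$, the infimum may be taken over a fixed compact interval. Together these facts give continuity. Monotonicity and H\"older continuity are inherited from $u$, since $u+e^x\ge1$. Next, $-H/p=\sup_x(x-W/p)\ge b$. For each $\eps>0$ there is a $c>0$ such that $W\ge c(x-b)$ for $x\ge b+\eps$. Hence $-H/p\le b+\eps$ when $p\le c$, which proves \eqref{eq:bLimit}.

(2) Let $U:=u+e^x$, and take $z\in Z^\circ$ and $x>b(z)$. Convexity of $U$ in $e^x$ gives $U_{xx}\ge U_x$. It also gives $U_x>0$, because $U(x,z)>1=U(b(z),z)$. Furthermore, $U-U_x=u-u_x>0$. Thus $p=W_x\in(0,1)$ and
\[
W_{xx}=U_{xx}/U-p^2\ge p(1-p)>0.
\]
Since $W\ge x$, we have $W_x\to1$ as $x\to\infty$. On $\{x=b(z)\}$ the gradient of $W$ vanishes, so that $W_{xy}=-b_yW_{xx}$ and $W_{yy}=b_y^2W_{xx}$ there. The equation for $W$ then reads
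\[
\frac y2\left(1-2\rho\sigma b_y+\sigma^2b_y^2\right)W_{xx}=r,
\]
and so $W_{xx}>0$ on the free boundary too. The assertions now follow from the inverse function theorem and differentiation of the identity $H(W_x,z)=W-xW_x$.

(3) At $t=0$ we have $W=x^+$ and so $H=0$. The process $e^{X_s-rs}$ is a supermartingale and $u\ge e^{-rt}\EE\psi(X_t)$, whence $U\ge e^{-rt}\EE\exp(X_t^+)$. By Jensen's inequality, $W\ge\EE X_t^+-rt$. Write $X_t=x+\Xi_t$, where $\Xi_t$ does not depend on $x$, and put $c:=\min\{p,1-p\}$. As $\xi^+-p\xi\ge c|\xi|$ for all real $\xi$, we obtain, for $t\le1$,
\[
W-px\ge c\,\EE|x+\Xi_t|+p\,\EE\Xi_t-rt\ge\frac c2\,\EE|\Xi_t-\EE\Xi_t|-Ct.
\]
Finally, $(\Xi_t-\sqrt y\,B_t^1)/\sqrt t\to0$ in $L^1$ as $t\downarrow0$.
\end{proof}

\subsection{The Bellman equation}
\label{subsec:Bellman}
When their arguments are omitted, $F$ and $R$ stand for $F(p,H_y,H_t)$ and $R(p,H_y)$. By \eqref{eq:Exp}, \eqref{eq:FW}, and \eqref{eq:Dictionary}, we have, on $[0,1)\times Z^\circ$,
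\begin{equation}
\label{eq:HEquation}
\frac{\sigma^2}2H_{yy}-\frac{(\rho+\sigma H_{py})^2+\bar\rho^2}{2H_{pp}}=\frac Fy-R,\qquad F\ge0.
\end{equation}
For a constant vector $v=(v_1,v_2)\in\RR^2$, define
\begin{align*}
\sD_v&:=\tfrac12(\partial_p+\sigma v_1\partial_y)^2+\tfrac12(\sigma v_2\partial_y)^2,\\
\sG(v;p,z)&:=\sD_vH+\rho v_1+\bar\rho v_2-|v|^2\left(\frac Fy-R\right).
\end{align*}

\begin{lem}[Bellman form of the equation]
\label{lem:Bellman}
Let $\mathbf m:=(\rho+\sigma H_{py},\bar\rho)$ and $v^*:=-H_{pp}\mathbf m/|\mathbf m|^2$. Then, on $[0,1)\times Z^\circ$,
\begin{equation}
\label{eq:Bellman}
\sG(v;p,z)=\frac{|\mathbf m|^2}{2H_{pp}}\,|v-v^*|^2\le0,\qquad\forall v\in\RR^2.
\end{equation}
The map $v^*$ is smooth, and
\begin{equation}
\label{eq:Control}
v_2^*>0,\qquad p(1-p)|v^*|\le1/\bar\rho,\qquad H_{pp}=-\bar\rho\,|v^*|^2/v_2^*.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:HEquation}, we have $\sG=\frac12H_{pp}+\mathbf m\cdot v+|\mathbf m|^2|v|^2/(2H_{pp})$. Completing the square gives \eqref{eq:Bellman}. The relations \eqref{eq:Control} follow from $|v^*|=|H_{pp}|/|\mathbf m|$ and Lemma \ref{lem:Basic}(2).
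\end{proof}

\subsection{A barrier function and the sign of the Riccati polynomial}
\label{subsec:Sign}
Put
\[
h(p):=\sqrt{p(1-p)},\qquad\bar\eta(p):=\frac{r(1-p)}a+\frac{h(p)}{\sqrt{2a}},\qquad\ell_p(y,t):=\frac{h(p)}{\sqrt{2a}}\,(y+at).
\]

\begin{lem}[Admissible slopes]
\label{lem:Slopes}
Under Hypothesis \ref{hyp:Main}, we have $R(p,\eta)<0$ whenever $0<p<1$ and $0\le\eta\le\bar\eta(p)$.
\end{lem}

\begin{proof}
Let $\kappa^*:=\kappa-\rho\sigma>0$. By the arithmetic-geometric mean inequality and \eqref{eq:MainHyp},
\[
\frac{\sigma^2}2\bar\eta(p)=\frac r\beta(1-p)+\frac{\sigma h(p)}{2\sqrt\beta}
\le\frac{1-p}\beta\left(r+\frac{\sigma^2}{16\kappa^*}\right)+\kappa^*p\le\kappa-\rho\sigma p.
\]
Hence $R(p,\eta)\le-\frac12p(1-p)$.
\end{proof}

\begin{lem}[Upper barrier]
\label{lem:Barrier}
In the finite case, Hypothesis \ref{hyp:Main} implies that $H(p,z)\le\ell_p(z)$.
\end{lem}

\begin{proof}
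For $y\ge0$ and $t>0$, let $Q:=yt+at^2/2$ and $\bar W:=\frac12(x+\sqrt{x^2+Q})$. The partial Legendre transform of $\bar W$ is $\bar H=h(p)\sqrt Q$. We check that $\bar H$ is a supersolution of \eqref{eq:HEquation}.

First, $0\le\bar H_y=ht/(2\sqrt Q)\le h/\sqrt{2a}$, so $R(p,\bar H_y)<0$ by Lemma \ref{lem:Slopes}. Second,
\[
F(p,\bar H_y,\bar H_t)=\frac{hy}{2\sqrt Q}+r(1-p).
\]
Third, put $k:=\sigma t/(2\sqrt Q)$. Using $-hh''=1+(h')^2$, we find
\[
\frac{\sigma^2}2\bar H_{yy}-\frac{(\rho+\sigma\bar H_{py})^2+\bar\rho^2}{2\bar H_{pp}}
=\frac h{2\sqrt Q}\left(\frac{1+2\rho kh'+k^2(h')^2}{1+(h')^2}-k^2\right)\le\frac h{2\sqrt Q},
\]
since $2\rho kh'\le k^2+(h')^2$.

By \eqref{eq:Exp} and the relations \eqref{eq:Dictionary} for $\bar W$, the function $\bar u:=e^{\bar W}-e^x$ therefore obeys $(\partial_t+A)\bar u\ge0$. Also $\bar u\ge\psi$, because $\bar W\ge x^+$. For $\eps>0$, the process $e^{-rs}\bar u(X_s,Y_s,t+\eps-s)$, $0\le s\le t$, is thus a non-negative supermartingale which dominates the discounted payoff. Hence $u(\cdot,t)\le\bar u(\cdot,t+\eps)$. Letting $\eps\downarrow0$ gives $H\le\bar H$. Finally, $Q\le(y+at)^2/(2a)$.
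\end{proof}

\begin{lem}[Sign of the Riccati polynomial]
\label{lem:Sign}
Assume the parameter condition and let $(p,z)\in(0,1)\times Z^\circ$. In the finite case, assume also that $z\cdot D_zH(p,z)\le\ell_p(z)$. Then $0\le H_y\le\bar\eta(p)$ and $R<0$ at $(p,z)$.
\end{lem}

\begin{proof}
We know that $H_y\ge0$. In the finite case, the inequality $F\ge0$ yields
\[
(y+at)H_y\le z\cdot D_zH+r(1-p)t\le(y+at)\bar\eta(p),
\]
and Lemma \ref{lem:Slopes} applies. In the perpetual case, $F\ge0$ says that $\eta:=H_y/(1-p)$ is at most $r/a$, and $r/a\le2\kappa/\sigma^2$ by the parameter condition. Hence $R(0,\eta)\le0=R(1,0)$. Since $(p,H_y)=p(1,0)+(1-p)(0,\eta)$, strict convexity of $R$ gives $R(p,H_y)<0$.
\end{proof}

\section{Concavity of the transform}
\label{sec:Concavity}
We now come to the central step. The weights below are allowed to have sum less than one. Varying their sum supplies the extra hypothesis of Lemma \ref{lem:Sign} at the point where it is needed.

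\begin{thm}[Concavity in variance and maturity]
\label{thm:Concavity}
Assume the parameter condition. If $p\in[0,1]$, $z_1,z_2\in Z$, and $\lambda_1,\lambda_2\ge0$ obey $\lambda_1+\lambda_2\le1$, then
\begin{equation}
\label{eq:Concavity}
\lambda_1H(p,z_1)+\lambda_2H(p,z_2)\le H(p,\lambda_1z_1+\lambda_2z_2).
\end{equation}
In particular, $H(p,\cdot)$ is concave on $Z$.
\end{thm}

\begin{proof}
Fix $\gamma\in(0,1)$ with $\gamma>1-\beta$. Let $\chi(z):=2+y-y^\gamma+t$, omitting $t$ in the perpetual case. Then $\chi\ge1$, and $\chi\to\infty$ as $|z|\to\infty$. Set $H^\delta:=H-\delta\chi$ and
\[
\Phi(p,\lambda,z_1,z_2):=\sum_i\lambda_iH^\delta(p,z_i)-H\Big(p,\sum_i\lambda_iz_i\Big)-\eps p(1-p).
\]
Suppose that \eqref{eq:Concavity} fails. Then we can fix $\eps,c_0>0$ such that $\sup\Phi\ge c_0$ for all small $\delta\in(0,1)$. We shall show that $\eps\le C\delta$ with $C$ independent of $\delta$, which is a contradiction.

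\medskip
\noindent\textbf{Step 1.} \emph{The supremum is attained.}
Take a maximizing sequence along which $p$ and $\lambda$ converge. If $\lambda_i$ has a positive limit, then $z_i$ is bounded, since $0\le H\le\log2$, and we may assume that it converges. If $\lambda_i\to0$, replace $\lambda_i$ by zero. As $H$ is non-decreasing in $z$, this lowers $\Phi$ by at most $\lambda_i\log2$. By continuity we obtain a maximum point $(p,\lambda,z_1,z_2)$.

From now on, $i$ ranges over the indices with $\lambda_i>0$, of which there is at least one. We put $z:=\sum\lambda_iz_i$. By \eqref{eq:Entropy} and $\Phi\ge c_0$, the number $p$ lies in a compact subset of $(0,1)$ which does not depend on $\delta$.

\medskip
\noindent\textbf{Step 2.} \emph{The points $z_i$ lie in $Z^\circ$.}
Suppose that $y_i=0$, and fix $\gamma'\in(\gamma,1)$. By Lemma \ref{lem:Basic}(1), replacing $y_i$ by $s>0$ increases $\Phi$ by at least $\lambda_i\delta(s^\gamma-s)-Cs^{\gamma'}$. This is positive for small $s$. Hence every $y_i$ is positive.

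In the finite case, the $t_i$ cannot all vanish, since then $\Phi\le0$. So $z\in Z^\circ$, and $H$ is smooth near $(p,z)$. If some $t_i$ were zero, then by Lemma \ref{lem:Basic}(3), replacing it by a small $s>0$ would increase $\Phi$ by at least $c\sqrt s-Cs>0$. Hence every $t_i$ is positive.

\medskip
\noindent\textbf{Step 3.} \emph{First-order conditions.}
Let $F_0,R_0$ be the values of $F,R$ at $(p,z)$, and let $F_i,R_i$ be their values at $(p,z_i)$. Replacing $\lambda$ by $s\lambda$ with $s<1$ cannot increase $\Phi$. In the finite case, this fact and Lemma \ref{lem:Barrier} give
\[
z\cdot D_zH(p,z)\le\sum\lambda_iH^\delta(p,z_i)\le\sum\lambda_i\ell_p(z_i)=\ell_p(z).
\]
Therefore, in both cases, \eqref{eq:HEquation} and Lemma \ref{lem:Sign} yield
\begin{equation}
\label{eq:Signs}
F_0\ge0,\qquad R_0<0,\qquad 0\le H_y(p,z)\le\bar\eta(p).
\end{equation}
Varying $z_i$ gives $D_zH(p,z_i)=D_zH(p,z)+\delta D\chi(z_i)$. As $\chi_y\le1$, we have $0\le H_y(p,z_i)\le\bar\eta(p)+1$. Consequently
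\begin{equation}
\label{eq:Errors}
F_i\ge F_0-\delta a\chi_y(z_i),\qquad|R_i-R_0|\le C_1\delta|\chi_y(z_i)|,
\end{equation}
where $C_1$ depends only on the coefficients of $A$.

\medskip
\noindent\textbf{Step 4.} \emph{Second-order conditions.}
Let $v^i:=v^*(p,z_i)$ and $v:=\sum\lambda_iv^i$. By \eqref{eq:Control}, these vectors are bounded independently of $\delta$. Consider the two variations
\[
(p,y_i)\mapsto(p+s,\ y_i+\sigma v^i_1s)\qquad\hbox{and}\qquad(p,y_i)\mapsto(p,\ y_i+\sigma v^i_2s),
\]
each applied to all $i$ at once. The second derivative of $\Phi$ along each is non-positive. Adding them, we obtain
\begin{equation}
\label{eq:SecondOrder}
\eps\le\sD_vH(p,z)-\sum\lambda_i\sD_{v^i}H^\delta(p,z_i).
\end{equation}
By \eqref{eq:Bellman}, we have $\sG(v;p,z)\le0$, that is,
\begin{equation}
\label{eq:AtMean}
\sD_vH(p,z)\le-\rho v_1-\bar\rho v_2+|v|^2\left(\frac{F_0}y-R_0\right).
\end{equation}
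We also have $\sG(v^i;p,z_i)=0$, and so \eqref{eq:Errors} gives
\begin{equation}
\label{eq:AtEnds}
\sD_{v^i}H^\delta(p,z_i)\ge-\rho v^i_1-\bar\rho v^i_2+|v^i|^2\left(\frac{F_0}{y_i}-R_0\right)-\delta|v^i|^2E(y_i),
\end{equation}
where
\[
E(y):=\frac{\sigma^2}2\chi_{yy}+\frac ay\chi_y+C_1|\chi_y|
\le-\frac{\sigma^2\gamma}2(\beta+\gamma-1)y^{\gamma-2}+\frac ay+C_1(1+y^{\gamma-1}).
\]
Since $\beta+\gamma>1$ and $\gamma<1$, the negative term dominates near $y=0$, and $E$ is bounded above on $(0,\infty)$.

Insert \eqref{eq:AtMean} and \eqref{eq:AtEnds} in \eqref{eq:SecondOrder}. The terms linear in the controls cancel, leaving
\[
\eps\le F_0\left(\frac{|v|^2}y-\sum\lambda_i\frac{|v^i|^2}{y_i}\right)-R_0\left(|v|^2-\sum\lambda_i|v^i|^2\right)+C\delta.
\]
Both brackets are non-positive by the Cauchy--Schwarz inequality, because $y=\sum\lambda_iy_i$ and $\sum\lambda_i\le1$. By \eqref{eq:Signs}, we conclude that $\eps\le C\delta$.
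\end{proof}

\begin{rmk}[The Black--Scholes limit]
Hypothesis \ref{hyp:Main} holds for all small $\sigma$. If $y=\theta$ and $\sigma\downarrow0$, then $u$ converges, uniformly in $x$, to the Black--Scholes price with variance $\theta$. Concavity of $H$ in $t$ passes to the limit, and \eqref{eq:bLimit} gives another proof that the Black--Scholes boundary is convex.
\end{rmk}

\section{Strict convexity of the free boundary}
\label{sec:Strict}
We assume the parameter condition throughout this section. In \S\ref{subsec:Identity} we show that the second derivatives of $H$ define a subsolution of a degenerate linear equation. In \S\ref{subsec:Strong} we apply a strong maximum principle and a boundary point argument to that subsolution.

\subsection{An identity for the second derivatives}
\label{subsec:Identity}
Concavity and $H(p,0)\ge0$ imply that
\begin{equation}
\label{eq:Radial}
z\cdot D_zH(p,z)\le H(p,z).
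\end{equation}
By Lemmas \ref{lem:Barrier} and \ref{lem:Sign}, we therefore have $R<0$ on all of $(0,1)\times Z^\circ$. At $p=0$ we have $H=0$, so that $R=0$ and $F=r$.

Let $e$ be a vector in $z$-space, with $y$-component $\xi$. A subscript $e$ denotes the derivative $e\cdot D_z$. Regarding $e$ as a further independent variable, we define, for $(p,z)\in[0,1)\times Z^\circ$,
\begin{gather*}
\Psi(p,z,e):=H_{ee}(p,z)\le0,\qquad w:=(e\cdot D_z)v^*,\\
\sX_1:=\partial_p+\sigma v_1^*\partial_y+\sigma w_1\partial_\xi,\qquad\sX_2:=\sigma v_2^*\partial_y+\sigma w_2\partial_\xi.
\end{gather*}

\begin{lem}[Second-derivative identity]
\label{lem:Identity}
There is a vector field $\sX_0$ in the variables $(p,z,e)$, smooth up to $p=0$, such that $\sL:=\frac12(\sX_1^2+\sX_2^2)+\sX_0$ obeys
\begin{equation}
\label{eq:Identity}
\sL\Psi=\frac{2F}y\left|w-\frac\xi yv^*\right|^2-2R\,|w|^2\ge0.
\end{equation}
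\end{lem}

\begin{proof}
Fix $(p,z,e)$ and write $v=v^*(p,z)$. By \eqref{eq:Bellman}, we have $\sG(v+sw;p,z+se)=O(s^4)$, so the second derivative of this function vanishes at $s=0$. We compute that derivative term by term.

Since $\Psi_\xi=2H_{ye}$ and $\Psi_{\xi\xi}=2H_{yy}$, the term $\sD_{v+sw}H(p,z+se)$ contributes
\[
\tfrac12\Psi_{pp}+\sigma v_1\Psi_{py}+\sigma w_1\Psi_{p\xi}
+\tfrac12\sigma^2\left(|v|^2\Psi_{yy}+2v\cdot w\,\Psi_{y\xi}+|w|^2\Psi_{\xi\xi}\right).
\]
This equals $\frac12(\sX_1^2+\sX_2^2)\Psi$ up to first derivatives of $\Psi$. The terms linear in the control contribute nothing. It remains to differentiate
\[
-\frac{|v+sw|^2}{y+s\xi}\,F+|v+sw|^2R,
\]
with $F$ and $R$ evaluated at $(p,z+se)$. Whenever a derivative falls on $F$ or $R$, the resulting term is a smooth multiple of a component of $D_zH_e=\frac12D_e\Psi$ or of $D_zH_{ee}=D_z\Psi$. We collect these and all other first-order terms in $\sX_0\Psi$. The remaining terms sum to $-2Fy^{-1}|w-\xi v/y|^2+2R|w|^2$.
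\end{proof}

\subsection{Strong maximum principle and boundary point argument}
\label{subsec:Strong}
We use the following theorem of Bony \cite[Th\'eor\`eme 3.1]{Bony}. Let $\sL$ be a sum of squares of smooth vector fields $\sX_j$, $j\ge1$, plus a smooth vector field, and let $\Psi$ be a $C^2$ function on an open set with $\sL\Psi\ge0$. If an integral curve of some $\sX_j$, $j\ge1$, meets the set where $\Psi$ attains its maximum, then it is contained in that set.

\begin{prop}[Strict concavity]
\label{prop:Strict}
If $0<p<1$, $z\in Z^\circ$, and $e\ne0$, then $\Psi(p,z,e)<0$.
\end{prop}

\begin{proof}
At a zero of $\Psi$ with $0<p<1$, we have $\sL\Psi\le0$. Since $R<0$, $F\ge0$, and $v^*\ne0$, the identity \eqref{eq:Identity} forces
\begin{equation}
\label{eq:AtZero}
w=0\qquad\hbox{and}\qquad F\xi=0.
\end{equation}
Suppose that $\Psi(p_0,z_0,e)=0$ with $0<p_0<1$ and $e\ne0$. By Bony's theorem, the zero set is invariant under the flows of $\sX_1$ and $\sX_2$. By \eqref{eq:AtZero}, on that set these flows change only $p$ and $y$. As $v_2^*>0$, an integral curve of $\sX_2$ covers all $y>0$ at fixed $p$, while $\sX_1$ moves $p$ at unit speed. Hence, with $e$ and $t$ fixed, the set of $p\in(0,1)$ for which $\Psi$ vanishes for all $y>0$ is non-empty, open, and closed. Thus \eqref{eq:AtZero} holds for all $p\in(0,1)$ and $y>0$.

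Because $F\to r>0$ as $p\downarrow0$, we obtain $\xi=0$. In the perpetual case, this contradicts $e\ne0$. In the finite case, it shows that $e$ points in the $t$ direction. Then $w=0$ and \eqref{eq:Control} give $H_{ppt}(\cdot,z_0)=0$, so $H_t(\cdot,z_0)$ is affine. By \eqref{eq:Radial} we have $0\le tH_t\le H$, and by \eqref{eq:Entropy} this affine function vanishes at $p=0$ and $p=1$. It is therefore zero. This is impossible, since $H_t=e^{-W}u_t>0$.
\end{proof}

\begin{prop}[Boundary point estimate]
\label{prop:Hopf}
If $z_0\in Z^\circ$ and $e_0\ne0$, then $\Psi_p(0,z_0,e_0)<0$.
\end{prop}

\begin{proof}
Let $\phi:=p+Kp^2-|z-z_0|^2-|e-e_0|^2$. On a fixed neighborhood of $(0,z_0,e_0)$, in which $e\ne0$, we have $\sL\phi\ge K-C(1+Kp)$. Choose $K$ large and then $p_1>0$ small, so that the closure of $\Omega:=\{0<p<p_1,\ \phi>0\}$ lies in this neighborhood and $\sL\phi>0$ on $\Omega$.

At each point of $\partial\Omega$, either $\phi=0$ or $p=p_1$. By Proposition \ref{prop:Strict}, there is thus a $c>0$ with $\Psi+c\phi\le0$ on $\partial\Omega$. Since $\sL(\Psi+c\phi)>0$, this function has no interior maximum, and so it is non-positive on $\Omega$. In particular, $\Psi(p,z_0,e_0)\le-cp$ for $0<p<p_1$, while $\Psi(0,z_0,e_0)=0$.
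\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:Finite}, \ref{thm:Perpetual}, and \ref{thm:Signature}]
By Theorem \ref{thm:Concavity} and \eqref{eq:bLimit}, the function $b$ is a pointwise limit of convex functions on $Z$. It is therefore convex, and so is the continuation region. Since $H_p(0,z)=-b(z)$, Proposition \ref{prop:Hopf} says that $D^2b$ is positive definite on $Z^\circ$. This proves Theorems \ref{thm:Finite} and \ref{thm:Perpetual}.

For $x>b(z)$ and $z\in Z^\circ$, we have $W_{xx}>0$. By \eqref{eq:Dictionary}, the Schur complement of this entry in the Hessian of $W$ is $D_z^2H$, which is negative definite by Proposition \ref{prop:Strict}. This proves Theorem \ref{thm:Signature}.
\end{proof}

\section{Failure of convexity for large positive correlation}
\label{sec:Failure}
When $r$, $\theta$, and $y$ are small, the exercise decision is governed by the price of a European call. We record what we need about that price in \S\ref{subsec:Call}, and we show in \S\ref{subsec:FailureProof} that it is incompatible with convexity. In this section and in the appendix, we also allow $\theta=0$, in which case $Y$ is absorbed at zero.

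\subsection{The European call at small variance}
\label{subsec:Call}
The process $M_s:=e^{X_s-x-rs}$ does not depend on $x$ or $r$. It is a martingale, because $Y$ does not explode under the associated change of measure; see \cite{AP}. Define
\[
C_\theta(x,y,t):=\EE(e^xM_t-1)^+,\qquad\Pi_\theta:=u-1+e^x.
\]
Optional sampling gives
\begin{equation}
\label{eq:Premium}
\Pi_\theta(x,y,t)=\sup_{\tau\le t}\EE\left[(e^xM_\tau-e^{-r\tau})^+-(1-e^{-r\tau})\right],
\end{equation}
with the same optimal stopping times as in \eqref{eq:Value}.

If $Y^\theta$ and $Y^0$ are driven by the same Brownian motion, then $Y^\theta\ge Y^0$ and $\EE(Y_s^\theta-Y_s^0)\le as$. Hence $\EE\sup_{s\le t}|X_s^\theta-X_s^0|\le at^2+2\sqrt a\,t$. Since $\psi$ is Lipschitz, this estimate and put-call parity show that, for fixed $x$ and $t$,
\begin{equation}
\label{eq:ThetaLimit}
\Pi_\theta\to\Pi_0\quad\hbox{and}\quad C_\theta\to C_0\qquad\hbox{as }\theta\downarrow0,\hbox{ uniformly in }y.
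\end{equation}
The next lemma is proved in Appendix \ref{sec:Appendix}.

\begin{lem}[Small-variance limit of the call price]
\label{lem:Call}
For $x<0$ and $t>0$, the limit $G(x,t):=\lim_{y\downarrow0}C_0(x,y,t)/y$ exists and is finite. If $\rho\sigma>2\kappa$, there are $x_1,x_2<0$, $t_1,t_2>0$, and $\lambda\in(0,1)$ such that
\[
x_2>\lambda x_1,\qquad t_2>\lambda t_1,\qquad G(x_1,t_1)>G(x_2,t_2).
\]
\end{lem}

\subsection{Comparison with the cost of waiting}
\label{subsec:FailureProof}

\begin{proof}[Proof of Theorem \ref{thm:Failure}]
With the notation of Lemma \ref{lem:Call}, fix $x_3\in(\lambda x_1,x_2)$. Fix also $\Lambda>0$ and $\eps\in(0,1)$ such that
\begin{equation}
\label{eq:Lambda}
G(x_2,t_2)<\frac{1-\eps}{1+\eps}\Lambda,\qquad\Lambda<G(x_1,t_1).
\end{equation}
Put $y_r:=\exp(-\sigma^2\Lambda/(2r))$. Below, $r\le1$ is taken small, and then $\theta$ is taken small depending on $r$. The constants $y_0,d,K,C$ depend on neither. Suppose that $b(y,\cdot)$ is convex for every $y>0$.

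\medskip
\noindent\textbf{Step 1.} \emph{A box in the continuation region.}
Let $T$ be the absorption time of $Y^0$. Then
\[
\PP(T>s)=1-\exp\left(-\frac{2\kappa y}{\sigma^2(e^{\kappa s}-1)}\right)\le\frac{2y}{\sigma^2s},
\]
so that $\EE(T\wedge t_1)\le y+2\sigma^{-2}y\log(t_1/y)$ for $y<t_1$. When $\theta=0$, the process $M$ is constant after time $T$. Taking $\tau=T\wedge t_1$ in \eqref{eq:Premium} therefore gives
\[
\Pi_0(x_1,y,t_1)\ge C_0(x_1,y,t_1)-(\Lambda+Cr)y,\qquad y_r\le y<t_1.
\]
By \eqref{eq:Lambda}, there is a $y_0>0$ such that the right-hand side is positive on $[y_r,y_0]$ for all small $r$. By \eqref{eq:ThetaLimit}, we then have $b(y,t_1)<x_1$ on $[y_r,y_0]$ for small $\theta$. Convexity and $b(y,0)=0$ give $b(y,\lambda t_1)<\lambda x_1$ on the same interval. As $b$ is non-increasing in $t$, the box
\[
\sB:=\{|x-x_3|<d,\ y_r<y<d,\ |t-t_2|<d\}
\]
lies in $\sC(u)$, provided that $d<\min\{y_0,\,x_3-\lambda x_1,\,t_2-\lambda t_1\}$. We fix such a $d<1/e$, obeying in addition $\kappa d\log(1/d)+5d\le\eps\sigma^2/4$.

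\medskip
\noindent\textbf{Step 2.} \emph{The time spent in the box.}
Choose $K\ge\log(1/d)$ so that $-y\log y-Ky\le d^2$ for all $y>0$. Then
\[
\phi:=y_r\log y_r-y\log y-Ky-(x-x_3)^2-(t-t_2)^2
\]
is non-positive on $\partial\sB$. On $\sB$, the generator of $(X_s,Y_s,t_2-s)$ applied to $\phi$ is at least
\[
-\frac{\sigma^2}2-a(1+K)+\kappa y\log y-5d\ge-\frac{\sigma^2}2(1+\eps),
\]
for small $\theta$. Start this process at $(x_3,y,t_2)$ with $y:=y_r/\eps$, a point of $\sB$ when $r$ is small, and let $\tau$ be its exit time from $\sB$. Dynkin's formula gives
\[
\frac{\sigma^2}2(1+\eps)\EE\tau\ge\phi(x_3,y,t_2)=y\left((1-\eps)\log\frac1{y_r}-\log\frac1\eps-K\right),
\]
and hence
\begin{equation}
\label{eq:Waiting}
r\,\EE\tau\ge\left(\frac{1-\eps}{1+\eps}\Lambda-Cr\right)y.
\end{equation}

\medskip
\noindent\textbf{Step 3.} \emph{The contradiction.}
The optimal stopping time $\tau^*$ of Proposition \ref{prop:Known}(2) obeys $\tau\le\tau^*\le t_2$. For small $r$ we have $x_3+rt_2\le x_2$, and then
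\[
(e^{x_3}M_{\tau^*}-e^{-r\tau^*})^+\le(e^{x_2}M_{\tau^*}-1)^+,\qquad1-e^{-r\tau^*}\ge e^{-rt_2}r\tau.
\]
Since $(e^{x_2}M-1)^+$ is a submartingale, \eqref{eq:Premium} and \eqref{eq:Waiting} yield
\[
0\le\frac{\Pi_\theta(x_3,y,t_2)}y\le\frac{C_\theta(x_2,y,t_2)}y-e^{-rt_2}\left(\frac{1-\eps}{1+\eps}\Lambda-Cr\right).
\]
With $C_0$ in place of $C_\theta$, the right-hand side has a negative limit as $r\downarrow0$, by \eqref{eq:Lambda}. By \eqref{eq:ThetaLimit}, it is therefore negative for each small $r$ and all sufficiently small $\theta$. This is a contradiction.
\end{proof}

\appendix

\section{Explicit calculation of the small-variance limit}
\label{sec:Appendix}
We use Heston's formula for the characteristic function \cite{Heston} and the Fourier representation of call prices due to Lewis \cite{Lewis}.

\begin{proof}[Proof of Lemma \ref{lem:Call}]
For $\xi\in\RR$, set
\[
n:=\xi^2+\tfrac14,\qquad k:=\kappa-\tfrac12\rho\sigma-i\rho\sigma\xi,\qquad d^2:=k^2+\sigma^2n.
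\]
When $\theta=0$, Heston's formula reads
\[
\EE M_t^{1/2+i\xi}=e^{-yn\phi_t(\xi)},\qquad\phi_t(\xi):=\frac1{k+d\coth(dt/2)}.
\]
The function $\phi_t$ is smooth, and $\operatorname{Re}\phi_t\ge0$ because $\EE M_t^{1/2}\le1$. As $|\xi|\to\infty$ we may take $d=\sigma\bar\rho|\xi|+O(1)$, and therefore
\begin{equation}
\label{eq:PhiAsymptotics}
\phi_t(\xi)=\frac{\bar\rho+i\rho\sign\xi}{\sigma|\xi|}+O(\xi^{-2}),\qquad\partial_\xi\phi_t(\xi)=O(\xi^{-2}).
\end{equation}

\medskip
\noindent\textbf{Step 1.} \emph{Existence of the limit and its behavior near the strike.}
We have $2\pi\min\{e^x,1\}=\int_\RR e^{(1/2+i\xi)x}n^{-1}\,d\xi$ and $C_0=e^x-\EE\min\{e^xM_t,1\}$. Hence, for $x<0$,
\[
\frac{C_0(x,y,t)}y=\frac{e^{x/2}}{2\pi}\int_\RR e^{i\xi x}\,\frac{1-e^{-yn\phi_t}}{yn}\,d\xi.
\]
By \eqref{eq:PhiAsymptotics}, the $\xi$-derivative of the last quotient is $O((1+\xi^2)^{-1})$, uniformly in $y$. One integration by parts and dominated convergence show that the limit exists and is given by the improper integral
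\[
G(x,t)=\frac{e^{x/2}}{2\pi}\int_\RR e^{i\xi x}\phi_t(\xi)\,d\xi.
\]
The leading term in \eqref{eq:PhiAsymptotics}, restricted to $|\xi|>1$, does not depend on $t$. It contributes
\[
\frac{e^{x/2}}{\pi\sigma}\int_1^\infty\frac{\bar\rho\cos\xi x-\rho\sin\xi x}\xi\,d\xi,
\]
and the remainder of $\phi_t$ is integrable. Consequently, with $c:=\bar\rho/(\pi\sigma)$,
\begin{equation}
\label{eq:GExpansion}
G(x,t)=c\log\frac1{|x|}+g(t)+o(1)\quad\hbox{as }x\uparrow0,\qquad g'(t)=\frac1{2\pi}\int_\RR\partial_t\phi_t\,d\xi.
\end{equation}
The last integrand decays exponentially, locally uniformly in $t>0$.

\medskip
\noindent\textbf{Step 2.} \emph{Expansion at short maturity.}
Write $\rho=\sin\alpha$ with $|\alpha|<\pi/2$, put $\epsilon:=(2\kappa-\rho\sigma)t/4$, and substitute $\xi=2\omega/(\sigma\bar\rho t)$. This gives
\[
tg'(t)=\frac1{2\pi\sigma\bar\rho}\int_\RR\frac{d\omega}{\Delta^2},\qquad\Delta:=\cosh D+K\frac{\sinh D}D,
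\]
where $K:=\epsilon-i\omega\tan\alpha$ and $D^2:=K^2+\omega^2/\bar\rho^2+\sigma^2t^2/16$. At $t=0$, we have
\[
\Delta=\Delta_0(\omega):=\frac{\cosh(\omega-i\alpha)}{\bar\rho},\qquad
\partial_\epsilon\Delta=-i\tan\alpha\,\Delta_0'(\omega)+\frac{\sinh\omega}{\bar\rho^2\omega}.
\]
For small $t$, the modulus of $\Delta$ is bounded below by a positive multiple of $e^{|\omega|}$, and its first two $t$-derivatives are $O(e^{|\omega|})$. We may therefore expand under the integral. Using $\int\Delta_0^{-2}\,d\omega=2\bar\rho^2$ and $\int\Delta_0^{-3}\Delta_0'\,d\omega=0$, we find
\[
tg'(t)=c+\frac{J}{4\pi\sigma}(\rho\sigma-2\kappa)t+O(t^2),\qquad J:=\int_\RR\frac{\sinh\omega}{\omega\cosh^3(\omega-i\alpha)}\,d\omega.
\]
To determine the sign of $J$, write $\omega^{-1}\sinh\omega=\frac12\int_{-1}^1e^{s\omega}\,ds$ and shift the contour by $i\alpha$. No pole is crossed, and we obtain
\[
J=\int_0^1\cos(s\alpha)\int_\RR\frac{\cosh s\omega}{\cosh^3\omega}\,d\omega\,ds>0.
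\]

\medskip
\noindent\textbf{Step 3.} \emph{Choice of the points.}
If $\rho\sigma>2\kappa$, then $g'(t)>c/t$ for small $t$. So there are $0<t_2<t_1$ with $g(t_1)-g(t_2)>c\log(t_1/t_2)$. Choose $\lambda'<\lambda<t_2/t_1$ so close to $t_2/t_1$ that $g(t_1)-g(t_2)>c\log(1/\lambda')$. For $x_1<0$, put $x_2:=\lambda'x_1>\lambda x_1$. By \eqref{eq:GExpansion}, we have $G(x_1,t_1)>G(x_2,t_2)$ when $|x_1|$ is small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALL} O. Alvarez, J.-M. Lasry, and P.-L. Lions, \emph{Convex viscosity solutions and state constraints}, J. Math. Pures Appl. \textbf{76} (1997), 265--288.

\bibitem{AP} L. B. G. Andersen and V. V. Piterbarg, \emph{Moment explosions in stochastic volatility models}, Finance Stoch. \textbf{11} (2007), 29--50.

\bibitem{Bony} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier \textbf{19} (1969), 277--304.

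\bibitem{Borell} C. Borell, \emph{Diffusion equations and geometric inequalities}, Potential Anal. \textbf{12} (2000), 49--71.

\bibitem{BD} M. Broadie and J. Detemple, \emph{The valuation of American options on multiple assets}, Math. Finance \textbf{7} (1997), 241--286.

\bibitem{CF} L. A. Caffarelli and A. Friedman, \emph{Convexity of solutions of semilinear elliptic equations}, Duke Math. J. \textbf{52} (1985), 431--456.

\bibitem{CCJZ} X. Chen, J. Chadam, L. Jiang, and W. Zheng, \emph{Convexity of the exercise boundary of the American put option on a zero dividend asset}, Math. Finance \textbf{18} (2008), 185--197.

\bibitem{CCC} X. Chen, H. Cheng, and J. Chadam, \emph{Nonconvexity of the optimal exercise boundary for an American put option on a dividend-paying asset}, Math. Finance \textbf{23} (2013), 169--185.

\bibitem{CP} N. Clarke and K. Parrott, \emph{Multigrid for American option pricing with stochastic volatility}, Appl. Math. Finance \textbf{6} (1999), 177--195.

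\bibitem{DF} P. Daskalopoulos and P. M. N. Feehan, \emph{Existence, uniqueness, and global regularity for degenerate elliptic obstacle problems in mathematical finance}, arXiv:1109.1075.

\bibitem{DF2} P. Daskalopoulos and P. M. N. Feehan, \emph{$C^{1,1}$ regularity for degenerate elliptic obstacle problems}, J. Differential Equations \textbf{260} (2016), 5043--5074.

\bibitem{Ekstrom} E. Ekstr\"om, \emph{Convexity of the optimal stopping boundary for the American put option}, J. Math. Anal. Appl. \textbf{299} (2004), 147--156.

\bibitem{FO} F. Fang and C. W. Oosterlee, \emph{A Fourier-based valuation method for Bermudan and barrier options under Heston's model}, SIAM J. Financial Math. \textbf{2} (2011), 439--463.

\bibitem{Heston} S. L. Heston, \emph{A closed-form solution for options with stochastic volatility with applications to bond and currency options}, Rev. Financ. Stud. \textbf{6} (1993), 327--343.

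\bibitem{JKO} J. Jeon, T. Kim, and J. Oh, \emph{Interior smoothness and zero-variance geometry for finite-maturity Heston American puts}, arXiv:2610.20000.

\bibitem{Kawohl} B. Kawohl, \emph{Rearrangements and convexity of level sets in PDE}, Lecture Notes in Math., vol. 1150, Springer, 1985.

\bibitem{Kennington} A. U. Kennington, \emph{Power concavity and boundary value problems}, Indiana Univ. Math. J. \textbf{34} (1985), 687--704.

\bibitem{KJO} T. Kim, J. Jeon, and J. Oh, \emph{Sharp asymptotics for a free boundary touching a degenerate boundary: the perpetual Heston put}, arXiv:2610.29253.

\bibitem{KN} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{4} (1977), 373--391.

\bibitem{Korevaar} N. J. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{32} (1983), 603--614.

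\bibitem{LT} D. Lamberton and G. Terenzi, \emph{Properties of the American price function in the Heston-type models}, arXiv:1904.01653.

\bibitem{Lewis} A. L. Lewis, \emph{Option valuation under stochastic volatility}, Finance Press, 2000.

\bibitem{NC} K. Nguyen and H. Chau, \emph{On regularity of finite-maturity American put options in the Heston model}, arXiv:2606.10191.

\bibitem{PS} G. Peskir and A. Shiryaev, \emph{Optimal stopping and free-boundary problems}, Birkh\"auser, 2006.

\bibitem{TW} E. Tzavalis and S. Wang, \emph{Pricing American options under stochastic volatility: a new method using Chebyshev polynomials to approximate the early exercise boundary}, working paper, Queen Mary, University of London, 2003.

\bibitem{Villeneuve} S. Villeneuve, \emph{Exercise regions of American options on several assets}, Finance Stoch. \textbf{3} (1999), 295--322.

\end{thebibliography}

\end{document}
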